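\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}[section]

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ee}{\varepsilon}
\newcommand{\OPT}{\mathit{OPT}}

\title{\textbf{When Greedy Can Be Beaten for Functions of Bounded Supermodular Degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman and Izsak showed that a greedy algorithm achieves a ratio of $1/(k(d+1)+1)$ for maximizing a monotone set function of supermodular degree $d$ over a $k$-extendible system. We improve this ratio for a wide subclass of the constraints, and prove that little improvement is possible for the class as a whole.

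For the intersection of $k$ matroids, and more generally for matroid $k$-parity, we obtain the ratio $1/(kd+o(k))$ for every fixed $d\ge1$. For general $k$-extendible systems, we show that exponentially many oracle queries are needed to bring the denominator below $k(d+1)+\frac12-O(d\log^2(d+1)/k)$. Thus, for fixed $d$ and growing $k$, the optimal denominator is determined up to an additive $\frac12+o(1)$, and greedy is asymptotically optimal whenever $d\le 2^{o(k)}$. Finally, we give a negative answer to a question of Feldman and Izsak: over $k$-systems, no ratio depending only on $k$ and $d$ is achievable in polynomial time unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

A monotone set function gives a non-negative value to each subset of a ground set, and this value never drops when elements are added. How well such a function can be maximized under a constraint depends on how its elements interact. If no element ever makes another one more valuable, then the function is submodular, and the greedy algorithm has a ratio of $1/(k+1)$ over every $k$-system \cite{FNW78}. With arbitrary interactions, even a cardinality constraint is intractable.

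The \textsf{supermodular degree} of Feige and Izsak \cite{FI13} interpolates between these extremes. It is the largest number $d$ of elements that can raise the marginal value of one given element. Feldman and Izsak \cite{FI14} proved that a greedy algorithm, which adds an element together with some of the elements that help it, has a ratio of $1/(k(d+1)+1)$ over every $k$-extendible system. They showed that the analysis is tight for that algorithm, already for the intersection of $k$ matroids. To our knowledge, no better ratio has been obtained since for general functions of degree $d \geq 1$, even for this special case.

In this work we ask whether the leading term $k(d+1)$ is necessary. The answer depends on the constraint. For the intersection of $k$ matroids, local search reduces it to $kd$. It is natural to hope for the same gain on every $k$-extendible system, but we prove that this is impossible: for large $k$, no efficient algorithm can improve the denominator of \cite{FI14} by more than $\frac12+o(1)$. For $k$-systems, the next class in the usual hierarchy, the problem becomes as hard as \textsc{Maximum Independent Set}.

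\subsection{Related work}

For submodular objectives ($d=0$) and the intersection of $k\ge 2$ matroids, Lee, Sviridenko and Vondr\'ak \cite{LSV10} improved the greedy ratio to $1/(k+\ee)$. Building on the work of Singer and Thiery \cite{ST25} on linear objectives, Feldman and Ward \cite{FW26} obtained $1/(0.819k+O(\sqrt k))$. Singer and Thiery \cite{ST26} then reached $1/(k/2+o(k))$. The last two results hold also for matroid $k$-parity. For linear objectives, Hajiaghayi and Mittal \cite{HM26} recently showed that $(4+o(1))/k$ is the optimal ratio for both $k$-matroid intersection and $k$-dimensional matching, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Such algorithms can be used when the dependencies form disjoint groups that are taken whole, but they do not handle overlapping dependency sets.

Our algorithm adapts the ordered local search of \cite{ST26}. From that work we take the processing of swaps by a decreasing threshold, the evaluation of marginals against all elements ever selected, and the integration over the threshold. Accepting only swaps with a large multiplicative gain goes back to \cite{CH01,CGQ15}, and separating optimal elements with one conflict from those with two is standard in set packing \cite{HS89}. The use of an element together with its dependencies, and of hybrid solutions, is from \cite{FI13,FI14}. What we add is a charging scheme for overlapping dependency sets.

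Two lower bounds were available for $k$-extendible systems. The reduction of \cite{FI14} from $k(d+1)$-dimensional matching, combined with \cite{HM26}, rules out ratios above $(4+o(1))/(k(d+1))$. For $d=0$, Feldman, Harshaw and Karbasi \cite{FHK17} proved an oracle bound of $1-e^{-1/k}$. Our construction starts from their idea of hidden elements that become $k$ times cheaper once many of them are selected, and our objective function is of the kind used in \cite{NW78,V13,FHK17}. The new part is a family of constraints at many scales, which yields the additional factor of $d+1$.

Chen, Teng and Zhang \cite{CTZ19} studied a smaller complexity measure, the supermodular width, for cardinality constraints and welfare maximization.

\section{Preliminaries}

Throughout, $f\colon2^\cN\to\mathbb{R}^+$ is non-negative and monotone, and $n=|\cN|$. We write $S+u$ and $S-u$ for $S\cup\{u\}$ and $S\setminus\{u\}$. We also write $f(T\mid S)=f(S\cup T)-f(S)$, $f(u\mid S)=f(\{u\}\mid S)$ and $z^+=\max\{z,0\}$.

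\subsection{Independence systems}

An \textsf{independence system} is a pair $(\cN,\cI)$ in which $\cI\subseteq2^\cN$ is non-empty and closed under taking subsets. A \textsf{base} of $X\subseteq\cN$ is a maximal independent subset of $X$.

\begin{definition}[$k$-system]
An independence system is a \textsf{$k$-system} if $|B|\le k|B'|$ whenever $B$ and $B'$ are bases of the same set.
\end{definition}

\begin{definition}[$k$-extendible \cite{M06}]
An independence system is \textsf{$k$-extendible} if, whenever $T\subseteq S\in\cI$, $u\notin T$ and $T+u\in\cI$, some $Y\subseteq S\setminus T$ with $|Y|\le k$ satisfies $(S\setminus Y)+u\in\cI$.
\end{definition}

\begin{definition}[Matroid $k$-parity]
Let $M$ be a matroid, whose elements we call \textsf{points}. Assign to the elements $u\in\cN$ pairwise disjoint sets $\hat u$ of at most $k$ points each, and let $\hat S=\bigcup_{u\in S}\hat u$. The sets $S$ for which $\hat S$ is independent in $M$ form a \textsf{matroid $k$-parity} system.
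\end{definition}

The intersection of $k$ matroids is the special case in which $M$ is their direct sum and $\hat u$ consists of the $k$ copies of $u$. Another special case is $k$-set packing. Matroid $k$-parity systems are $k$-extendible, and $k$-extendible systems are $k$-systems.

We need the following form of an exchange theorem of Greene and Magnanti \cite{GM75}, and include its short proof.

\begin{lemma}\label{le:exchange}
Let $I$ and $Y$ be disjoint independent sets of a matroid such that $I$ spans $Y$, and let $I_1,\dots,I_p$ be a partition of $I$. Then $Y$ can be split into disjoint, possibly empty, sets $Y_1,\dots,Y_p$ such that $(I\setminus I_j)\cup Y_j$ is independent and $|Y_j|\le|I_j|$ for every $j$.
\end{lemma}
\begin{proof}
Let $\mathrm{rk}$ be the rank function, and let $\mathrm{rk}_j$ be the rank function after contracting $I\setminus I_j$. For $X\subseteq Y$ we have $\mathrm{rk}(X\cup I)=|I|$, and so
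\[
|I_j|-\mathrm{rk}_j(X)=\mathrm{rk}(X\cup I)-\mathrm{rk}(X\cup(I\setminus I_j))\ge0 .
\]
By submodularity, these differences add up to at most $\mathrm{rk}(X\cup I)-\mathrm{rk}(X)=|I|-|X|$. Hence $\sum_j\mathrm{rk}_j(X)\ge|X|$. The matroid union theorem now splits $Y$ into sets with $|Y_j|=\mathrm{rk}_j(Y_j)\le|I_j|$.
\end{proof}

\subsection{Degrees of dependency}

\begin{definition}[Supermodular and dependency degrees \cite{FI13}]
Let $\cD^+(u)$ be the set of elements $v\ne u$ such that $f(u\mid S+v)>f(u\mid S)$ for some $S \subseteq \cN$. The \textsf{supermodular degree} of $f$ is $\cD_f^+=\max_u|\cD^+(u)|$. Replacing ``$>$'' with ``$\ne$'' defines the set $\cD(u)$ and the \textsf{dependency degree} $\cD_f$.
\end{definition}

The identity $f(u\mid S+v)-f(u\mid S)=f(v\mid S+u)-f(v\mid S)$ shows that the relation $v\in\cD^+(u)$ is symmetric. It thus defines a graph on $\cN$, and the words \emph{edge} and \emph{neighbor} always refer to this graph. Let $\Gamma(X)$ consist of the elements of $X$ and their neighbors. Two sets $X$ and $Z$ are \textsf{separated} if $\Gamma(X)\cap Z=\varnothing$. A \textsf{bundle} is a non-empty subset of $\cD^+(u)+u$ for some $u \in \cN$. Applying the definition of $\cD^+$ to one element of $Z$ at a time gives the following.

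\begin{observation}\label{ob:separated}
If $X\subseteq X'$ and $X'\setminus X$ is separated from $Z$, then $f(Z\mid X)\ge f(Z\mid X')$.
\end{observation}

\subsection{Representing the input}

We use the model of \cite{FI14}. A \textsf{value oracle} returns $f(S)$, an \textsf{independence oracle} tells whether $S\in\cI$, and a \textsf{supermodular oracle} returns $\cD^+(u)$. For results about the dependency degree, there is also an oracle returning $\cD(u)$. Our algorithm needs no direct access to the matroid $M$.

\subsection{Our results}

Our first result improves the ratio $1/(k(d+1)+1)$ of \cite{FI14}.

\begin{theorem}\label{th:algorithm}
Let $k,d\ge1$ and $\ee\in(0,1/2]$. There is a deterministic algorithm of time complexity $(n2^d)^{O(1/\ee^2)}$ that maximizes a non-negative monotone function $f$ with $\cD_f^+\le d$ over a matroid $k$-parity system with approximation ratio $1/\gamma$, where
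\[
\gamma=\frac{kd+\ee k(d+1)+2d(d+1)+1+(d+1)^2\ee^{-1}\ln(2/\ee)}{1-\ee}.
\]
\end{theorem}

For large $k$, the choice $\ee=\sqrt{d\ln k/k}$ gives
\[
\gamma=kd+O\big(d^{3/2}\sqrt{k\log k}\big).
\]
The choice $\ee=1/(20d)$ gives $\gamma\le k(d+\frac12)$ whenever $k\ge Cd^3\log(d+1)$, where $C$ is an absolute constant, and the exponent of the running time is then independent of $k$. Theorem~\ref{th:algorithm} gives no improvement for small $k$, and its algorithm is slower than greedy.

Our second result shows that Theorem~\ref{th:algorithm} cannot be extended to all $k$-extendible systems.

\begin{theorem}\label{th:hardness}
Let $d\ge1$ and $r=\lceil\log_2(d+1)\rceil$. Assume that $k^2\ge4r(r+2)$, and let
\[
\rho=k(d+1)\left(1-\frac{2r(r+2)}{k^2}\right).
\]
For every constant $\delta>0$, a (possibly randomized) algorithm for maximizing a non-negative monotone function $f$ over a $k$-extendible system needs $2^{\Omega(n)}$ oracle queries in order to guarantee either of the following:
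\begin{enumerate}
\item a ratio of $1-e^{-1/\rho}+\delta$ for functions with $\cD_f^+=d$;
\item a ratio of $1/\rho+\delta$ for functions with $\cD_f=d$.
\end{enumerate}
\end{theorem}

Since $1-e^{-1/\rho}\le1/(\rho+\frac12)$, the best denominator achievable for supermodular degree $d$ lies between
\[
k(d+1)+\frac12-\frac{2r(r+2)(d+1)}{k}\qquad\text{and}\qquad k(d+1)+1 .
\]
These bounds are within a factor of $1+o(1)$ whenever $k/\log(d+1)\to\infty$. For fixed $d$, their difference tends to $\frac12$. We do not close this last gap, which is open even for $d=0$. For the dependency degree, \cite{FI14} achieves the denominator $k(d+1)$, and Theorem~\ref{th:hardness} shows that for fixed $d$ this is optimal up to an additive $O(1/k)$.

Finally, Feldman and Izsak asked which ratio can be guaranteed for $k$-systems. A $1$-system is a matroid, and degree $0$ is covered by \cite{FNW78}. The next theorem covers all other cases.

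\begin{theorem}\label{th:system}
For every constant $\delta>0$, it is NP-hard to maximize a non-negative monotone function $f$ over a $2$-system with approximation ratio $n^{\delta-1}$, even when $\cD_f^+=\cD_f=1$.
\end{theorem}

\section{Matroid \texorpdfstring{$k$}{k}-parity}

In this section we prove Theorem~\ref{th:algorithm}. Let $\Delta=d+1$ and $J=\lceil\ee^{-2}\rceil$.

\subsection{Algorithm for matroid \texorpdfstring{$k$}{k}-parity (Proof of Theorem~\ref{th:algorithm})}

The algorithm keeps a collection $\cB$ of bundles, whose union $S$ is the current solution. Each bundle $B$ has a value $v(B)$, which is fixed when $B$ is inserted. The algorithm also keeps the union $U$ of all bundles inserted so far, including those that were later removed.

\begin{definition}[Move]
A \textsf{move} consists of bundles $Z_1,\dots,Z_j$, where $1\le j\le J$, and a set $B\in\cB\cup\{\varnothing\}$, such that:
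\begin{enumerate}
\item the sets $U,Z_1,\dots,Z_j$ are pairwise separated;
\item $(S\setminus B)\cup Z_1\cup\dots\cup Z_j\in\cI$;
\item $v(B)\le\ee\sum_{i=1}^jv(Z_i)$, where $v(Z_i)=f(Z_i\mid U\cup Z_1\cup\dots\cup Z_{i-1})$ and $v(\varnothing)=0$.
\end{enumerate}
The \textsf{density} of the move is $\min_iv(Z_i)/|Z_i|$.
\end{definition}

\begin{algorithm}[ht]
\caption{\textsf{Bundle Local Search}$(f,\cI,\ee)$}\label{alg:main}
Initialize: $\cB\leftarrow\varnothing$, $S\leftarrow\varnothing$, $U\leftarrow\varnothing$.\\
\While{there is a move of positive density}{
Let $(Z_1,\dots,Z_j;B)$ be a move of maximum density.\\
Remove $B$ from $\cB$, and insert $Z_1,\dots,Z_j$ with their values.\\
$S\leftarrow(S\setminus B)\cup Z_1\cup\dots\cup Z_j$ and $U\leftarrow U\cup Z_1\cup\dots\cup Z_j$.
}
Return $S$.
\end{algorithm}

Every move enlarges $U$, so there are at most $n$ iterations. There are at most $n2^\Delta$ bundles, so each iteration takes $(n2^d)^{O(J)}$ time.

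We begin with some intuition. Each selected element puts up to $k$ elements of an optimal solution in conflict with the algorithm's solution. In the greedy analysis, each of these may be worth as much as a full bundle of $d+1$ elements. Swaps ensure that few valuable bundles of the optimal solution have just one conflict. If these bundles were disjoint, this would halve the loss. They may overlap, however, and then one conflict serves many bundles.

A smaller saving survives. If an element $o$ with a single conflict is still valuable, then some neighbor $o'$ of $o$ must be about to get a conflict. By that time $o$ has been paid for, so the bundle of $o'$ is smaller by one element. This lets us charge every element for its $d$ edges rather than for the $d+1$ members of its bundle.

We now make this precise. Let $\bar S$ and $\bar U$ be the final sets $S$ and $U$, and let $V$ be the total value of all bundles ever inserted. For $\lambda>0$, let $\cB_\lambda$, $S_\lambda$ and $U_\lambda$ describe the state at the first moment at which no move has density at least $\lambda$. All moves made before this moment have density at least $\lambda$. The set $U_\lambda$ grows as $\lambda$ decreases, and it is empty for large $\lambda$.

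\begin{lemma}\label{le:accounting}
We have $f(\bar U)=f(\varnothing)+V$, $f(\bar S)\ge f(\varnothing)+(1-\ee)V$ and $\int_0^\infty|U_\lambda|\,d\lambda\le V$.
\end{lemma}
\begin{proof}
The equality is a telescoping sum. The bundles ever inserted are pairwise separated. Hence, by Observation~\ref{ob:separated}, each bundle $B$ of the final collection contributes at least $v(B)$ to the union of the earlier bundles of that collection. By the third condition on a move, the removed bundles have total value at most $\ee V$. This proves the bound on $f(\bar S)$.

Finally, an inserted bundle $B$ is contained in $U_\lambda$ only if $\lambda\le v(B)/|B|$. It therefore contributes at most $v(B)$ to the integral.
\end{proof}

Fix an optimal solution $\OPT$. For the analysis, we maintain a set $R$ of points, which initially equals $\widehat{\OPT}$. After each move, we replace $R$ with a maximal subset of $R\setminus\hat U$ that is independent in the contraction $M/\hat U$. Contracting one more point lowers the rank of any set by at most one. So, if $R_\lambda$ denotes the set $R$ at the moment defining $U_\lambda$, then
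\begin{equation}\label{eq:R}
|\widehat{\OPT}\setminus R_\lambda|\le k|U_\lambda|
\qquad\text{and}\qquad
R_\lambda\cup\hat S_\lambda\text{ is independent in }M .
\end{equation}

For $o\in\OPT$, define its number of \emph{conflicts} at threshold $\lambda$ as
\[
c_\lambda(o)=|\hat o\setminus R_\lambda|+2\cdot\mathbf 1[o\in\Gamma(U_\lambda)] .
\]
This number is non-increasing in $\lambda$. Let $a(o)=\sup\{\lambda: c_\lambda(o)\ge1\}$ and $b(o)=\sup\{\lambda: c_\lambda(o)\ge2\}$, where $\sup\varnothing=0$. These are the thresholds at which $o$ gets its first and second conflicts. By~\eqref{eq:R} and Lemma~\ref{le:accounting},
\begin{equation}\label{eq:budget}
\sum_{o\in\OPT}\big(a(o)+b(o)\big)\le\int_0^\infty\sum_{o\in\OPT}c_\lambda(o)\,d\lambda\le(k+2\Delta)V .
\end{equation}

List $\OPT$ in a non-increasing order of $a$. Let $Z_o$ be the bundle consisting of $o$ and its neighbors that appear later in this list, and let
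\[
\sigma(o)=\max\big(\{b(o)\}\cup\{a(o'):o'\in Z_o-o\}\big) .
\]
Note that $\sigma(o)\le a(o)$. Next, let $\prec$ order $\OPT$ by non-increasing $\sigma$, breaking ties according to the list. If $o'\in Z_o-o$, then $\sigma(o)\ge a(o')\ge\sigma(o')$, and so $o\prec o'$. Thus, $Z_o-o$ is exactly the set of neighbors of $o$ in $\OPT_{\succ o}=\{o' \in \OPT:o'\succ o\}$. Finally, define
\[
U^o=\bigcup_{\lambda>\sigma(o)}U_\lambda,\qquad
w(o)=f(o\mid\OPT_{\succ o}\cup U^o),\qquad
\mu(o)=\frac{w(o)}{|Z_o|} .
\]

\begin{lemma}\label{le:hybrid}
$f(\OPT)\le f(\bar U)+\sum_{o\in\OPT}w(o)$.
\end{lemma}
\begin{proof}
Consider the hybrid sets $H_o=(\OPT_{\succ o}+o)\cup U^o$. The first of them contains $\OPT$. The sets $U^o$ grow along $\prec$, so $\OPT_{\succ o}\cup U^o$ is contained in the next hybrid set, or in $\bar U$ if $o$ is last. Since $f(H_o)=w(o)+f(\OPT_{\succ o}\cup U^o)$, the lemma follows by monotonicity.
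\end{proof}

The next lemma shows that, above the threshold $\sigma(o)$, the bundle $Z_o$ is worth at least $w(o)$ and is blocked by at most one point.

\begin{lemma}\label{le:bundle}
Let $o\in\OPT$ and $\lambda>\sigma(o)$. Then:
\begin{enumerate}
\item $Z_o$ is separated from $U_\lambda$;
\item $\hat Z_o\setminus R_\lambda$ is either empty or a single point of $\hat o$, and it is empty if $\lambda>a(o)$;
\item $f(Z_o\mid U_\lambda\cup X)\ge w(o)$ for every $X\subseteq\OPT_{\succ o}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $c_\lambda(o)\le1$, and $c_\lambda(o')=0$ for every $o'\in Z_o-o$. This gives the first two parts.

By monotonicity, $f(Z_o\mid U_\lambda\cup X)\ge f(o\mid U_\lambda\cup X\cup(Z_o-o))$. The last conditioning set is contained in $\OPT_{\succ o}\cup U^o$. It includes all neighbors of $o$ in that set, because the first part implies that $U^o$ is separated from $\{o\}$. Observation~\ref{ob:separated} gives the third part.
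\end{proof}

We can now use the absence of moves to show that $\mu(o)$ rarely exceeds $\sigma(o)$.

\begin{lemma}\label{le:pending}
We have $\mu(o)\le a(o)$ for every $o\in\OPT$. Moreover,
\[
\sum_{o\in\OPT}\big(\mu(o)-\sigma(o)\big)^+\le\Big(\ee k\Delta+\frac{\Delta^2}{\ee}\ln\frac2\ee\Big)V .
\]
\end{lemma}
\begin{proof}
Call $o$ \emph{pending} at $\lambda$ if $\sigma(o)<\lambda\le\mu(o)$. In this case $S_\lambda\cup Z_o\notin\cI$, since otherwise, by Lemma~\ref{le:bundle}, inserting $Z_o$ alone would be a move of density at least $\lambda$. By~\eqref{eq:R}, the set $\hat Z_o\setminus R_\lambda$ is then non-empty, and so $\lambda\le a(o)$. If $\mu(o)>\sigma(o)$, taking $\lambda=\mu(o)$ proves the first assertion. Otherwise it follows from $\sigma(o)\le a(o)$.

Fix $\lambda$. For a pending $o$, let $y_o\in\hat o$ be the unique point of $\hat Z_o\setminus R_\lambda$. These points are distinct, lie outside $\hat S_\lambda$, and form an independent set of $M/R_\lambda$. Each of them is spanned in $M/R_\lambda$ by the independent set $\hat S_\lambda$, because $S_\lambda\cup Z_o\notin\cI$. Apply Lemma~\ref{le:exchange} to the partition of $\hat S_\lambda$ given by the bundles. It splits the pending elements into sets $A_B$, one for each $B\in\cB_\lambda$, such that
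\begin{equation}\label{eq:swap}
|A_B|\le k\Delta\qquad\text{and}\qquad(S_\lambda\setminus B)\cup\bigcup_{o\in A_B}Z_o\in\cI .
\end{equation}

We claim that
\begin{equation}\label{eq:few}
|A_B|\le\frac{\Delta^2v(B)}{\ee\lambda}\qquad\text{whenever }\lambda\ge\frac{v(B)}{\ee J} .
\end{equation}
Let $A'$ be a maximal subset of $A_B$ whose bundles $Z_o$ are pairwise separated. Every element of $A_B$ lies in $\Gamma(\Gamma(Z_o))$ for some $o\in A'$, so $|A_B|\le\Delta^2\sum_{o\in A'}|Z_o|$.

If~\eqref{eq:few} fails, then $\lambda\sum_{o\in A'}|Z_o|>v(B)/\ee$. We also have $\lambda J\ge v(B)/\ee$. Hence, any set $A''$ of $\min\{J,|A'|\}$ elements of $A'$ satisfies $\lambda\sum_{o\in A''}|Z_o|\ge v(B)/\ee$. Consider removing $B$ and inserting the bundles $Z_o$ of $A''$, in the reverse of the order $\prec$. The bundles inserted before $Z_o$ lie in $\OPT_{\succ o}$, so Lemma~\ref{le:bundle} gives $v(Z_o)\ge w(o)\ge\lambda|Z_o|$. Together with~\eqref{eq:swap} and the first part of Lemma~\ref{le:bundle}, this shows that we have found a move of density at least $\lambda$. This contradiction proves~\eqref{eq:few}.

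The sum in the lemma equals the integral over $\lambda$ of the number of pending elements. A bundle $B$ belongs to $\cB_\lambda$ only if $\lambda\le v(B)$. Thus, by~\eqref{eq:swap} and~\eqref{eq:few}, its contribution to this integral is at most
\[
k\Delta\cdot\frac{v(B)}{\ee J}+\int_{v(B)/(\ee J)}^{v(B)}\frac{\Delta^2v(B)}{\ee\lambda}\,d\lambda
\le\Big(\ee k\Delta+\frac{\Delta^2}{\ee}\ln\frac2\ee\Big)v(B),
\]
where we used $1/\ee\le\ee J\le2/\ee$. It remains to sum over all bundles ever inserted.
\end{proof}

\begin{corollary}
Algorithm~\ref{alg:main} is a $(1/\gamma)$-approximation algorithm.
\end{corollary}
\begin{proof}
By the first assertion of Lemma~\ref{le:pending} and the definition of $\sigma(o)$,
\begin{align*}
w(o)=|Z_o|\,\mu(o)&\le(|Z_o|-1)\,a(o)+\sigma(o)+\big(\mu(o)-\sigma(o)\big)^+\\
&\le\sum_{o'\in Z_o-o}\big(a(o)+a(o')\big)+b(o)+\big(\mu(o)-\sigma(o)\big)^+ .
\end{align*}
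When we sum this over $o\in\OPT$, every edge inside $\OPT$ appears exactly once. Hence, each $a(o)$ appears at most $d$ times. Since $d\ge1$, Inequality~\eqref{eq:budget} and Lemma~\ref{le:pending} give
\[
\sum_{o\in\OPT}w(o)\le\Big(d(k+2\Delta)+\ee k\Delta+\frac{\Delta^2}{\ee}\ln\frac2\ee\Big)V=\big((1-\ee)\gamma-1\big)V .
\]
Lemmata~\ref{le:accounting} and~\ref{le:hybrid} now yield $f(\OPT)\le f(\varnothing)+(1-\ee)\gamma V\le\gamma f(\bar S)$.
\end{proof}

\section{\texorpdfstring{$k$}{k}-Extendible system}

In this section we prove Theorem~\ref{th:hardness}. As before, $\Delta=d+1$.

The ground set is divided into groups of $\Delta$ elements, and only full groups have value. A random family of about $\rho m$ groups is hidden, and its union is independent. On sets that meet few hidden groups, the constraint does not depend on which groups are hidden, and it allows only about $m$ full groups. For the gap to approach $k\Delta$, every element of an ordinary group, and not only the element that completes it, must displace about $k$ hidden groups.

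So the constraint should count full groups when few hidden groups are present, and single elements when many are present. Extendibility does not allow an abrupt switch between the two, because every violation must be repairable by $k$ removals. We make the switch gradually, by counting groups that are nearly full at $r+1$ different scales.

\subsection{The independence system}

Let $\eta=2(r+2)/k^2$. Then $\eta r\le1/2$, $k\ge4$ and $\rho=k\Delta(1-\eta r)$. Fix a small constant $\theta \in (0,1)$ whose inverse is an integer, and let $m$ be a sufficiently large multiple of $1/\theta$. Set
\[
\tau=\theta m\qquad\text{and}\qquad h=\big\lfloor k\Delta\big((1-\eta r)m-1\big)\big\rfloor .
\]
Note that $h\ge m$, and that $h/m\to\rho$ as $m \to \infty$. The ground set is a union of disjoint \emph{groups} of size $\Delta$, whose number is chosen later. Let $H$ be a family of $h$ groups, which we call \emph{hidden}.

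For $0\le i\le r$, let $\alpha_i=\min\{2^i,\Delta\}$. Thus $\alpha_i=2^i$ for $i<r$, and $2^{r-1}<\alpha_r=\Delta$. For $S\subseteq\cN$, define
\[
X_i(S)=\sum_{G\notin H}\big(\alpha_i-|G\setminus S|\big)^+,\qquad
W_i(S)=\sum_{G\in H}\big(\alpha_i-|G\setminus S|\big)^+,
\]
where $G$ ranges over groups, and let $x_i=X_i/\alpha_i$ and $w_i=W_i/\alpha_i$. The following facts are immediate.
\begin{itemize}
\item Adding an element to $S$ increases each $X_i$ and $W_i$ by $0$ or $1$.
\item Both $x_i(S)$ and $w_i(S)$ are non-decreasing in $i$.
\item $w_i(S)$ is at most the number of hidden groups that $S$ meets. In particular, $w_i(S)\le h$.
\item The sum $y_i=x_i+w_i$ does not depend on $H$. Moreover, $y_0(S)$ is the number of full groups in $S$, and $y_r(S)=|S|/\Delta$.
\end{itemize}

We have one constraint for each pair $(i,j)$ with $0\le j\le i\le r$. It is described by a curve in the $(w,x)$-plane. Let
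\[
\omega_{i,j}=\tau+\frac{2^{i+1}(i-j)}{k}\,m,\qquad
\ell_{i,j}=2^j(1-\eta i)\,m,\qquad
P_{i,j}=(\omega_{i,j},\ell_{i,j}) .
\]
The curve $C_{i,j}$ consists of two segments. The \emph{left} one joins $L_{i,j}$ to the point $P_{i,j}-(1,1)$, and the \emph{right} one joins this point to $R_{i,j}$, where
\[
L_{i,j}=\begin{cases}P_{i,j+1}&\text{if }j<i,\\(-1,\ \ell_{i,i}+\tau-1)&\text{if }j=i,\end{cases}
\qquad
R_{i,j}=\begin{cases}P_{i+1,j}&\text{if }i<r,\\\big(\omega_{r,j}-1+k\Delta(\ell_{r,j}-1)/\alpha_j,\ 0\big)&\text{if }i=r.\end{cases}
\]
A point \emph{dominates} another point if it is strictly larger in both coordinates. A set $S$ \emph{violates} $(i,j)$ if $(w_j(S),x_i(S))$ dominates some point of $C_{i,j}$. Let $\cI_H$ be the family of sets that violate no constraint. This family is closed under taking subsets. It contains the union of the hidden groups, because this union has $x_i=0$ for all $i$.

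\begin{lemma}\label{le:slopes}
In the coordinates $(W_j,X_i)=(\alpha_jw,\alpha_ix)$, both segments of $C_{i,j}$ go right and down, with slopes of absolute value between $1/k$ and $k$.
\end{lemma}
\begin{proof}
The absolute slope is $1$ for the left segment when $j=i$, and $1/k$ for the right segment when $i=r$.

When $j<i$, the left segment increases $w$ by $2^{i+1}m/k-1$ and decreases $x$ by $2^j(1-\eta i)m+1$. As $m$ grows, its absolute slope tends to
\[
\frac{\alpha_i}{2^i}\cdot\frac{(1-\eta i)k}{2}\in\Big[\frac k8,\frac k2\Big] .
\]
When $i<r$, the right segment increases $w$ by $2^{i+1}(i-j+2)m/k+1$ and decreases $x$ by $2^j\eta m-1$. Its absolute slope tends to
\[
\frac{\eta k}{2(i-j+2)}=\frac{r+2}{k(i-j+2)}\in\Big[\frac{r+2}{k(r+1)},\frac{r+2}{2k}\Big] .
\]
Both intervals lie in the open interval $(1/k,k)$, so the lemma holds for large $m$.
\end{proof}

A violation far beyond an end of a curve could not be repaired by $k$ removals. The next lemma shows that the adjacent constraints prevent such violations. It also shows that the constraints violated by adding one element are nested, which will let the same removals repair all of them.

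\begin{lemma}\label{le:box}
Let $S\in\cI_H$ and $S'=S+u$.
\begin{enumerate}
\item If $S'$ violates $(i,j)$, then $w_j(S')$ is at most the first coordinate of $R_{i,j}$, and $x_i(S')$ is at most the second coordinate of $L_{i,j}$.
\item The pairs violated by $S'$ form a chain in the coordinatewise order.
\end{enumerate}
\end{lemma}
\begin{proof}
We first bound $w_j(S')$. If $i=r$, then $w_j(S')\le h\le k\Delta(\ell_{r,j}-1)/\alpha_j$, which suffices. If $i<r$, the violation implies $x_i(S')>\ell_{i+1,j}$. Hence, $x_{i+1}(S)\ge x_i(S)>\ell_{i+1,j}-1$. Since $S$ does not violate $(i+1,j)$, whose curve contains $P_{i+1,j}-(1,1)$, we get $w_j(S)\le\omega_{i+1,j}-1$. Thus $w_j(S')\le\omega_{i+1,j}$.

We next bound $x_i(S')$. If $j=i$, the left segment lies on the line $w+x=\ell_{i,i}+\tau-2$ and starts at $w=-1$. As $S$ does not violate $(i,i)$, we have $x_i(S)\le\ell_{i,i}+\tau-2$, which suffices. If $j<i$, the violation implies $w_j(S')>\omega_{i,j+1}$. Hence, $w_{j+1}(S)\ge w_j(S)>\omega_{i,j+1}-1$. Since $S$ does not violate $(i,j+1)$, we get $x_i(S)\le\ell_{i,j+1}-1$. Thus $x_i(S')\le\ell_{i,j+1}$.

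For the second part, suppose that $S'$ violates $(i,j)$ and $(i',j')$, where $i<i'$ and $j>j'$. Then $i<r$ and $j'<i'$, and we reach the contradiction
\[
x_i(S')>\ell_{i+1,j}\ge\ell_{i',j'+1}\ge x_{i'}(S')\ge x_i(S') .\qedhere
\]
\end{proof}

\begin{lemma}\label{le:repair}
Let $S\in\cI_H$, and suppose that $S'=S+u$ violates $(i,j)$. If $Q\subseteq S'$ and $W_j(Q)+X_i(Q)\le W_j(S')+X_i(S')-k$, then $Q$ does not violate $(i,j)$.
\end{lemma}
\begin{proof}
We work in the coordinates $(W_j,X_i)$. Let $(W,X)$ be the point of $S$. The point of $S'$ is obtained from it by increasing one coordinate by $1$. If this coordinate is smaller for $Q$ than for $S'$, then the point of $Q$ is coordinatewise at most $(W,X)$, and we are done. Otherwise, the point of $Q$ is coordinatewise at most $(W+1,X-k)$ or $(W-k,X+1)$.

Suppose that $(W+1,X-k)$ dominates a point $(p,q)$ of the curve. Then $q+k<X$. By Lemma~\ref{le:box}, the curve extends to the left up to height at least $X$, so it contains a point $(p',q+k)$. By Lemma~\ref{le:slopes}, $p'\le p-1<W$. Hence, $(W,X)$ dominates $(p',q+k)$, contradicting $S\in\cI_H$.

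Similarly, suppose that $(W-k,X+1)$ dominates a point $(p,q)$ of the curve. Then $p+k<W$, so the curve contains a point $(p+k,q')$, and $q'\le q-1<X$. This is again a contradiction.
\end{proof}

\begin{corollary}
The system $(\cN,\cI_H)$ is $k$-extendible.
\end{corollary}
\begin{proof}
Let $T\subseteq S\in\cI_H$ and $T+u\in\cI_H$. We may assume that $u\notin S$. Start with $Q=S+u$, and repeat the following step as long as $Q\notin\cI_H$.

The pairs violated by $Q$ are also violated by $S+u$, so they form a chain. Let $(i,j)$ be the smallest of them. Since $T+u\subseteq Q$ does not violate $(i,j)$, some group $G$ contributes less to $X_i(T+u)$ than to $X_i(Q)$, or less to $W_j(T+u)$ than to $W_j(Q)$. This group contains an element of $Q\setminus(T+u)$, and we remove this element from $Q$.

The contribution of $G$ was positive at the scale in question, and hence at every larger scale. So the removal decreases $W_{j'}(Q)+X_{i'}(Q)$ by $1$ for every pair $(i',j')$ that was violated before the step. A pair that is still violated after $k$ steps was violated throughout, which contradicts Lemma~\ref{le:repair}. Thus, the process stops after removing at most $k$ elements, all from $S\setminus T$.
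\end{proof}

\subsection{Hardness (Proof of Theorem~\ref{th:hardness})}

We compare $\cI_H$ with the family
\[
\cI_0=\{S \subseteq \cN: y_i(S)\le\ell_{i,i}+\tau-2\text{ for all }0\le i\le r\},
\]
which does not depend on $H$. A set of $\cI_0$ has at most $m+\tau$ full groups.

\begin{lemma}\label{le:hidden}
The families $\cI_H$ and $\cI_0$ agree on $S$ if $S$ meets fewer than $\tau$ hidden groups, and also if $|S|>\Delta(\ell_{r,r}+\tau+h)$.
\end{lemma}
\begin{proof}
In the first case, $w_j(S)\le\tau-1$ for all $j$. For $j<i$, the curve $C_{i,j}$ lies in the half-plane $w\ge\tau$, so $(i,j)$ is not violated. The left segment of $C_{i,i}$ is the part of the line $w+x=\ell_{i,i}+\tau-2$ with $-1\le w\le\tau-1$. So $(i,i)$ is violated exactly when $y_i(S)>\ell_{i,i}+\tau-2$.

In the second case, $x_r(S)>\ell_{r,r}+\tau$, and $S$ belongs to neither family.
\end{proof}

For the first part of the theorem, let
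\[
q(z)=\begin{cases}e^{-z}&\text{if }0\le z\le\theta,\\ e^{-\theta}(1+\theta-z)&\text{if }\theta\le z\le1,\end{cases}
\qquad
f_H(S)=\min\Big\{1-\theta,\ 1-e^{-x_0(S)/h}\,q\big(w_0(S)/h\big)\Big\} .
\]
The function $q$ is positive, decreasing, convex and differentiable. Hence, both partial derivatives of $1-e^{-x}q(z)$ are non-negative and non-increasing in both variables. Truncation preserves monotonicity and submodularity, so $f_H(S)$ is a non-negative monotone submodular function of the family of full groups of $S$.

It follows that an element of another group never raises the marginal value of an element $u$. On the other hand, a single full group has a positive value, while its proper subsets have value $0$. Thus, $\cD^+(u)$ is exactly the rest of the group of $u$. In particular, the supermodular degree is $d$, and the supermodular oracle reveals nothing about $H$. The union of the hidden groups is independent and has value $\min\{1-\theta,1-\theta e^{-\theta}\}=1-\theta$, which is optimal.

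Let $f_0(S)=\min\{1-\theta,\,1-e^{-y_0(S)/h}\}$, which does not depend on $H$. We have $f_H(S)=f_0(S)$ if fewer than $\tau$ of the full groups of $S$ are hidden, because $\tau\le\theta h$. The equality also holds if $y_0(S)\ge h(1+\ln(1/\theta))$, since then both values are $1-\theta$.

Together with Lemma~\ref{le:hidden}, this gives a constant $C=C(k,d,\theta)$ with the following property. For each value or independence query there is a family of at most $Cm$ groups, determined by the query alone, such that $(f_H,\cI_H)$ and $(f_0,\cI_0)$ give the same answer unless at least $\tau$ groups of this family are hidden.

Now let the number of groups be $g=\lceil2eCh/\theta\rceil$, so that $n=\Theta(m)$, and choose $H$ uniformly at random. The probability that a fixed query receives different answers is at most
\[
\binom{Cm}{\tau}\Big(\frac hg\Big)^{\tau}\le\Big(\frac{eCh}{\theta g}\Big)^\tau\le2^{-\tau} .
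\]

Consider an algorithm making at most $2^{\tau/2}=2^{\Omega(n)}$ queries. We may assume that it submits its output to both oracles. Fix its random bits, and consider the queries that it makes when it is answered according to $(f_0,\cI_0)$. These queries do not depend on $H$. By a union bound, with probability at least $1-2^{-\tau/2}$ all of them get the same answers from $(f_H,\cI_H)$. In this event, the algorithm's output on $(f_H,\cI_H)$ belongs to $\cI_0$ and has value at most $1-e^{-(m+\tau)/h}$.

Averaging over the random bits, we find a family $H$ for which the expected approximation ratio is at most
\[
\frac{1-e^{-(m+\tau)/h}}{1-\theta}+2^{-\tau/2}\ \xrightarrow[m\to\infty]{}\ \frac{1-e^{-(1+\theta)/\rho}}{1-\theta} .
\]
For small enough $\theta$, the limit is less than $1-e^{-1/\rho}+\delta$. This proves the first part of Theorem~\ref{th:hardness}.

For the second part, use the objective $y_0$. It has dependency degree $d$ and does not depend on $H$. The optimum is at least $h$, while the same argument shows that, with probability at least $1-2^{-\tau/2}$, the output has value at most $m+\tau$. The ratio $(m+\tau)/h$ tends to $(1+\theta)/\rho$, which is less than $1/\rho+\delta$ for small enough $\theta$. \qed

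\section{\texorpdfstring{$k$}{k}-System}

In this section we prove Theorem~\ref{th:system}. We use the result of Zuckerman \cite{Z07} that, for every $\delta>0$, it is NP-hard to approximate \textsc{Maximum Independent Set} on $p$ vertices with ratio $p^{\delta-1}$.

Given a graph on $p$ vertices, create a pair of elements for every vertex, so that $n=2p$. For $S\subseteq\cN$, let $F(S)$ be the set of vertices whose pair is contained in $S$. Define $f(S)=|F(S)|$, and let $S\in\cI$ if and only if $F(S)$ is an independent set of the graph. The function $f$ is monotone, $\cD_f^+=\cD_f=1$, and all oracles can be implemented in polynomial time.

Let $B$ be a base of a set $X$. Then $B$ meets every pair that $X$ meets, because adding the first element of a pair does not change $F(B)$. Hence $|X|/2\le|B|\le|X|$, and $(\cN,\cI)$ is a $2$-system.

The optimum of $f$ over $\cI$ is the independence number of the graph, and every $S\in\cI$ yields an independent set of the graph of size $f(S)$. Since $n^{\delta-1}\ge p^{\delta/2-1}$ for large $p$, the theorem follows. \qed

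\section{Future Research}

For $k$-extendible systems, the main remaining question is the additive $\frac12$. Is there an efficient algorithm with ratio $1-e^{-1/(k(d+1))}$? For fixed $d$, such an algorithm would match Theorem~\ref{th:hardness} up to an additive $o(1)$ in the denominator. Our lower bound also leaves open the leading constant when $k=O(\log d)$, which includes the case of a single matroid.

For the intersection of $k$ matroids, with fixed $d$ and large $k$, the best denominator is now known to lie asymptotically between $k(d+1)/4$ and $kd$. It would be interesting to know whether overlapping dependency sets really make the problem harder than disjoint ones. Finally, the question of \cite{FI14} about non-monotone objectives is not addressed here.

\end{document}
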